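\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uS}{\underline{S}}
\newcommand{\udelta}{\underline{\delta}}
\newcommand{\Verts}{\mathsf{V}}
\newcommand{\Edges}{\mathsf{E}}
\newcommand{\verts}{\mathsf{v}}
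\newcommand{\edges}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tD}{\widetilde{\Delta}}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\eye}{I}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Sequential prediction and tails for random hypergraphs]
{Sequential prediction and tails of homomorphism counts in the Erd\H{o}s--R\'enyi hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cook, Dembo and Pham
that reduces joint upper and lower tails of homomorphism counts in the
$r$-uniform Erd\H{o}s--R\'enyi hypergraph to entropic optimization problems.
We condition on the tail event, reveal the edges one at a time, and record the
conditional probability of each. The expected relative entropy of the resulting
weighted hypergraph equals the large deviation rate, and a martingale
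inequality shows that it has nearly the same homomorphism counts as the
hypergraph being revealed. The proof needs no decomposition lemma, covering by
convex sets, or estimate for the optimization problems. Up to a logarithmic
factor, it also reaches the wider range of sparsity predicted by Cook, Dembo
and Pham.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Fix $r\ge2$. Let $\cQ_{n,r}=[0,1]^{\binom{[n]}r}$ be the set of weighted
$r$-uniform hypergraphs ($r$-graphs) on $[n]$, and let
$\cA_{n,r}=\{0,1\}^{\binom{[n]}r}$ be the set of unweighted ones. For
$Q\in\cQ_{n,r}$, let $\mu_Q$ be the product measure on $\cA_{n,r}$ with mean
$Q$. The constant weight $p=p(n)\in(0,1)$ gives the Erd\H{o}s--R\'enyi measure
$\mu_p$, and the relative entropy of $\mu_Q$ with respect to $\mu_p$ is
\[
\eye_p(Q)=\sum_{I\in\binom{[n]}r}\Big(Q(I)\log\frac{Q(I)}p
 +(1-Q(I))\log\frac{1-Q(I)}{1-p}\Big).
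\]
For an $r$-graph $H$ with $\verts(H)$ vertices and $\edges(H)\ge1$ edges, put
\[
\hom(H,Q)=\sum_{\phi:\Verts(H)\to[n]}\ \prod_{e\in\Edges(H)}Q(\phi(e)),
\qquad
t_p(H,Q)=\frac{\hom(H,Q)}{n^{\verts(H)}p^{\edges(H)}},
\]
where $Q(\phi(e))=0$ if $\phi$ is not injective on $e$. Given
$\uH=(H_1,\dots,H_m)$ and $\udelta=(\delta_1,\dots,\delta_m)$, the joint tail
rates and their entropic optimization problems are
\begin{align*}
\UT_{n,p}(\uH,\udelta)&=-\log\mu_p\{A: t_p(H_k,A)\ge1+\delta_k\ \text{for all }k\},\\
\Phi_{n,p}(\uH,\udelta)&=\inf\{\eye_p(Q): t_p(H_k,Q)\ge1+\delta_k\ \text{for all }k\},\\
\LT_{n,p}(\uH,\udelta)&=-\log\mu_p\{A: t_p(H_k,A)\le1-\delta_k\ \text{for all }k\},\\
\Psi_{n,p}(\uH,\udelta)&=\inf\{\eye_p(Q): t_p(H_k,Q)\le1-\delta_k\ \text{for all }k\}.
\end{align*}

The range of $p$ is described by three parameters. The first is the maximum
degree $\Delta(H)$. For $U\subseteq\Verts(H)$, let $d(U)$ be the number of edges
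that meet $U$, so that $d(U)\le\Delta(H)|U|$. An \emph{avoiding family} for an
edge $e$ is a family $\cU$ of nonempty subsets of $e$ such that $e\in\cU$ and
every other edge is disjoint from some member of $\cU$. For example, $e$
together with its singletons is one. Minimizing over avoiding families for $e$,
set
\begin{equation}\label{def:params}
\Delta'(H)=\max_{e}\min_{\cU}\max_{U\in\cU}\frac{d(U)+1}{|U|},
\qquad
\tD(H)=\max_{e}\min_{\cU}\max_{U\in\cU}\frac{d(U)}{|U|}.
\end{equation}
Then $\tD(H)\le\Delta(H)$ and $\tD(H)\le\Delta'(H)-1/r$. A subscript $\max$
denotes the maximum of a parameter over $H_1,\dots,H_m$. The following is the
main theorem of Cook, Dembo and Pham \cite[Theorem 1.1]{CDP}.

\begin{thm}\label{thm:tails}
Fix $r$-graphs $H_1,\dots,H_m$.

\smallskip\noindent
\underline{Joint upper tail}: Fix $\delta_1,\dots,\delta_m>0$. If
$n^{-1/\Delta'_{\max}}\ll p<1$, then
\begin{equation}\label{UT.LB}
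\UT_{n,p}(\uH,\udelta)\ge(1-o(1))\,\Phi_{n,p}(\uH,\udelta-o(1)).
\end{equation}
If $n^{-1/\Delta_{\max}}\ll p<1$, then
\begin{equation}\label{UT.UB}
\UT_{n,p}(\uH,\udelta)\le(1+o(1))\,\Phi_{n,p}(\uH,\udelta+o(1)).
\end{equation}

\noindent
\underline{Joint lower tail}: Fix $\delta_1,\dots,\delta_m\in(0,1)$. If
$n^{-1/\Delta'_{\max}}\log n\ll p<1$, then
\begin{equation}\label{LT}
\LT_{n,p}(\uH,\udelta)=(1+o(1))\,\Psi_{n,p}(\uH,\udelta+o(1)).
\end{equation}
\end{thm}

Our purpose is to give a simple proof of Theorem~\ref{thm:tails}. The same
proof yields a wider range of $p$.

\begin{thm}\label{thm:wide}
Each of \eqref{UT.LB}, \eqref{UT.UB} and \eqref{LT} holds whenever $p<1$ and
\begin{equation}\label{range}
np^{\tD_{\max}}\gg\log n .
\end{equation}
\end{thm}

If $p\ge n^{-1/\Delta'_{\max}}$, then
$np^{\tD_{\max}}\ge n^{1/(r\Delta'_{\max})}$, so \eqref{range} holds. Hence
Theorem~\ref{thm:wide} contains the assertions \eqref{UT.LB} and \eqref{LT} of
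Theorem~\ref{thm:tails}. A second moment computation supplies \eqref{UT.UB} in
the full range $p\gg n^{-1/\Delta_{\max}}$.

\begin{remark}
In \cite[\S3.2]{CDP} the parameters \eqref{def:params} are defined through the
complements $e\setminus U$, which form a \emph{dominating base}. The nonempty
members of a base are required there to be incomparable. This does not affect
the minima, since a nonempty member contained in another can be discarded.
\end{remark}

\begin{remark}
The closing remark of \cite[\S3.2]{CDP} predicts that Theorem~\ref{thm:tails}
extends to $p\gg n^{-1/\tD}$. Theorem~\ref{thm:wide} confirms this up to a factor
$(\log n)^{1/\tD}$. For a clique with more than one edge, the range for
\eqref{UT.LB} improves from $p\gg n^{-1/(\Delta+1)}$ to
$p\gg(n^{-1}\log n)^{1/\Delta}$.
\end{remark}

\subsection{Large deviations and sequential prediction}

Let $\bA$ have law $\mu_p$ conditioned on a tail event $\cE$. Reveal its entries
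in a fixed order, and let $\bQ(I)$ be the conditional probability that
$\bA(I)=1$ given the earlier entries. The proof consists of three observations
about the random weighted $r$-graph $\bQ$.

First, $-\log\mu_p(\cE)=\E\eye_p(\bQ)$ exactly, so it is enough to show that
$\bQ$ is usually almost feasible for the optimization problem. Second, the
entries of $\bA-\bQ$ are martingale differences, however unlikely $\cE$ may be.
So $\bA$ and $\bQ$ give similar weight to every set with a short description.
This lets us replace $\bA$ by $\bQ$ in a homomorphism count, one edge of $H$ at a
time, with errors given by counts of subgraphs of $H$. Third, $\bQ\ge p$ for an
upper tail and $\bQ\le p$ for a lower tail. In either case the normalized counts
of subgraphs of $H$ in $\bQ$ are at most $\max\{1,t_p(H,\bQ)\}$, and the errors
can be absorbed.

The opposite bounds come from the same comparison applied to a product measure
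$\mu_Q$, for which $\bQ=Q$.

\subsection{Previous works}

For graphs with $p$ fixed, the reduction to an entropic problem is due to
Chatterjee and Varadhan \cite{ChVa}. Polynomial decay of $p$ was first allowed
by Chatterjee and Dembo \cite{ChDe}, and the range was widened in
\cite{Eldan,CoDe,Augeri}. Combinatorial methods go further for the upper tail
of the number of copies of a single graph; see \cite{HMS,BaBa} for regular
graphs and \cite{CHMS} for irregular ones. For the upper-tail optimization
problem in hypergraphs see \cite{LiZh,CoNg}. Kozma and Samotij \cite{KoSa}
treated the lower tail of the number of copies of a single $r$-graph in the
optimal range of sparsity, and Kwan and Pham \cite{KwPh} have since treated
the critical regime.

Our argument borrows from three sources. The use of the chain rule with
sequential conditional probabilities belongs to the weak convergence approach
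to large deviations \cite{DuEl}. Dupuis and Medvedev \cite{DuMe} applied it to
random graphs, comparing a graph with its conditional edge probabilities in the
cut norm; theirs is the closest earlier argument. From \cite{CDP} we take the
shape of the test sets, and the edge-by-edge replacement with its reduction to
Boolean weights. The bound $\bQ\le p$ under lower-tail conditioning plays a key
role in \cite{KoSa}, whose proof also starts from the entropy of the conditioned
law. A related route to mean-field bounds, through transportation inequalities,
is due to Augeri \cite{Augeri2}.

\subsection{Discussion}

The proof in \cite{CDP} passes through a tensor decomposition lemma, a covering
by convex sets and a bound on its metric entropy. Here the chain rule and one
exponential supermartingale, of the kind used by Freedman \cite{Freedman},
replace these steps. The counting lemma of \cite{CDP} also assumes bounds on
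the counts of proper subgraphs. These are supplied by an induction on tail
estimates, together with bounds on $\Phi_{n,p}$, or by the FKG inequality.

What we add is a multiplicative form of the comparison between $\bA$ and $\bQ$
(Theorem~\ref{thm:disc}), and a counting lemma that bounds its own error terms
(Theorem~\ref{thm:count}). As a result, we never need the order of magnitude of
$\Phi_{n,p}$ or $\Psi_{n,p}$, and there are no separate cases for $p$ near $1$
or for $r$-graphs of different maximum degrees. We do not address the other
results of \cite{CDP}, such as the decomposition lemma or the upper tail for
induced counts.

\subsection{Organization}

The tools are stated in \S\ref{sec:tools} and proved in
\S\S\ref{sec:count}--\ref{sec:disc}. Theorem~\ref{thm:wide} is deduced in
\S\S\ref{sec:UT}--\ref{sec:LT}, and \S\ref{sec:tilt} completes the proof of
Theorem~\ref{thm:tails}.

\subsection{Notational conventions}

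Asymptotic notation refers to $n\to\infty$, and $f\ll g$ means $f/g\to0$. We
write $f\lesssim_H g$ if $f\le C(H)g$. Inequalities between elements of
$\cQ_{n,r}$ are entrywise, and $p$ also denotes the constant element of
$\cQ_{n,r}$. Every $S\in\cQ_{n,r}$, constant or not, is viewed as a symmetric
function on $[n]^r$ that vanishes on tuples with a repeated coordinate. For
$T\subseteq[n]^r$ we put $S(T)=\sum_{\psi\in T}S(\psi)$. A scalar added to
$\udelta$ is added to each coordinate, and $\inf\emptyset=-\log0=\infty$.

When $H=(\Verts,\Edges)$ is fixed and $U\subseteq\Verts$, a map
$\chi:\Verts\setminus U\to[n]$ is \emph{proper} if it is injective on
$e\setminus U$ for every $e\in\Edges$. Only proper maps contribute to
$\hom(H,\cdot)$. If $n\ge2\verts(H)$, then by sending the vertices of $U$ to
distinct unused values we see that
\begin{equation}\label{extend}
\text{each proper $\chi$ has at least $(n/2)^{|U|}$ proper extensions to $\Verts$.}
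\end{equation}

\section{Predictors and a sparse counting lemma}\label{sec:tools}

\subsection{The predictor}

Fix an enumeration $I_1,\dots,I_N$ of $\binom{[n]}r$.

\begin{defn}[Predictor]
Let $\bA$ have an arbitrary law $\nu$ on $\cA_{n,r}$. Its \emph{predictor} is the
random element $\bQ$ of $\cQ_{n,r}$ given by
\[
\bQ(I_j)=\E_\nu\big[\bA(I_j)\,\big|\,\bA(I_1),\dots,\bA(I_{j-1})\big].
\]
\end{defn}

If $\nu=\mu_Q$, then $\bQ=Q$. The next lemma collects the standard facts about
entropy that we need.

\begin{lem}[Entropy bounds]\label{lem:entropy}
Let $\cE\subseteq\cA_{n,r}$ be nonempty.
\begin{enumerate}
\item[(a)] If $\nu=\mu_p(\,\cdot\mid\cE)$, then
$-\log\mu_p(\cE)=\E_\nu\eye_p(\bQ)$. Moreover, $\bQ\ge p$ if $\cE$ is
increasing, and $\bQ\le p$ if $\cE$ is decreasing.
\item[(b)] If $\cE$ and $Q\in\cQ_{n,r}$ depend on $n$ in such a way that
$\mu_Q(\cE)\to1$ and $\limsup\mu_p(\cE)<1$, then
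$-\log\mu_p(\cE)\le(1+o(1))\eye_p(Q)$.
\end{enumerate}
\end{lem}

\subsection{Discrepancy and counting lemmas}

\begin{defn}[Tests]
A \emph{test} is a collection $B=(B_f)_{f\in\cF}$, where $\cF$ is a nonempty
family of subsets of $[r]$ and $B_f\subseteq[n]^f$. (The set $[n]^\emptyset$ has
one element.) Its \emph{test set} and its \emph{size} are
\[
T(B)=\{\psi\in[n]^r:\psi|_f\in B_f\text{ for all }f\in\cF\},
\qquad |B|=\sum_{f\in\cF}|B_f| .
\]
With $C_r=3r\cdot r!$, a pair $(A,Q)\in\cA_{n,r}\times\cQ_{n,r}$ is
\emph{$\eps$-matched} if every test $B$ satisfies
\begin{equation}\label{matched}
\big|A(T(B))-Q(T(B))\big|\le\eps\,Q(T(B))+\frac{C_r\log n}{\eps}\,|B| .
\end{equation}
\end{defn}

\begin{thm}[Discrepancy lemma]\label{thm:disc}
Let $n\ge r$ and $\eps\in(0,1]$. Under any law $\nu$ on $\cA_{n,r}$, the pair
$(\bA,\bQ)$ is $\eps$-matched with probability at least $1-3n^{-r}$.
\end{thm}

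\begin{thm}[Counting lemma]\label{thm:count}
For every $r$-graph $H$ there is $C=C(H)\ge1$ with the following property.
Suppose that $n\ge2\verts(H)$, $0<\eps\le1/C$ and
$np^{\tD(H)}\ge\eps^{-2}\log n$. If $(A,Q)$ is $\eps$-matched, and either
$Q\ge p$ or $Q\le p$, then
\[
|t_p(H,A)-t_p(H,Q)|\le C\eps\max\{1,t_p(H,Q)\}.
\]
\end{thm}

Taking $\eps=(\log n/(np^{\tD_{\max}}))^{1/2}$ in both theorems, and
$\eta=\eps\max_kC(H_k)$, gives the statement that we will apply.

\begin{cor}\label{cor:compare}
Assume \eqref{range}. There is $\eta=o(1)$ such that the following holds for
all large $n$. Under any law $\nu$ whose predictor satisfies $\bQ\ge p$ or
$\bQ\le p$, with probability at least $1-3n^{-r}$,
\begin{equation}\label{compare}
|t_p(H_k,\bA)-t_p(H_k,\bQ)|\le\eta\max\{1,t_p(H_k,\bQ)\}
\qquad\text{for all }k .
\end{equation}
\end{cor}

\section{Proof of Theorem~\ref{thm:count} (counting lemma)}\label{sec:count}

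Write $H=(\Verts,\Edges)$. We allow each edge of $H$ its own weights: for
$\uS=(S^e)_{e\in\Edges}\in\cQ_{n,r}^{\Edges}$ and $U\subseteq\Verts$, put
\[
\hom_U(\uS)=\sum_{\substack{\chi:\Verts\setminus U\to[n]\\ \text{proper}}}\
\prod_{e:\,e\cap U=\emptyset}S^e(\chi(e)),
\qquad \hom(\uS)=\hom_\emptyset(\uS).
\]
Let $\uS[e\to R]$ be the result of replacing $S^e$ by $R$.

\begin{lem}\label{lem:swap}
Let $(A,Q)$ be $\eps$-matched, and let $\cU$ be an avoiding family for
$e\in\Edges$. For every $\uS\in\cQ_{n,r}^{\Edges}$,
\begin{multline}\label{swap}
\big|\hom(\uS[e\to A])-\hom(\uS[e\to Q])\big|\\
\le\eps\hom(\uS[e\to Q])+\frac{C_r\log n}{\eps}\sum_{U\in\cU}\hom_U(\uS).
\end{multline}
\end{lem}

\begin{proof}
No term involves $S^e$. Removing the absolute value leaves two inequalities,
each affine in $S^{e'}$ for every $e'\ne e$. We may therefore assume that all
the $S^{e'}$ lie in $\cA_{n,r}$.

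Identify $e$ with $[r]$. For each $\chi:\Verts\setminus e\to[n]$ we define a test
$B^\chi$, indexed by the sets $e\setminus U$ with $U\in\cU$. Let
$B^\chi_{e\setminus U}$ consist of those $x:e\setminus U\to[n]$ for which the map
$\chi\cup x$ on $\Verts\setminus U$ is proper and $S^{e'}((\chi\cup x)(e'))=1$
for every edge $e'$ disjoint from $U$. By construction,
\begin{equation}\label{sizes}
\sum_\chi|B^\chi|=\sum_{U\in\cU}\hom_U(\uS).
\end{equation}
For injective $\psi:e\to[n]$ we have
\[
\psi\in T(B^\chi)\iff S^{e'}((\chi\cup\psi)(e'))=1\ \text{ for all }e'\ne e .
\]
The forward implication holds because every $e'\ne e$ is disjoint from some
$U\in\cU$. For the converse, the right side forces $\chi\cup\psi$ to be proper,
and then its restrictions are proper too. Since $A$ and $Q$ vanish at
non-injective $\psi$, it follows that
\[
\hom(\uS[e\to R])=\sum_\chi R(T(B^\chi))\qquad\text{for }R\in\{A,Q\}.
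\]
Now sum \eqref{matched} over the tests $B^\chi$ and use \eqref{sizes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Call $\uS$ a \emph{mixture} if each $S^e$ is one of $A$, $Q$ and $p$. Let $M$ be
the largest value of $\hom(\uS)$ over all mixtures.

Take a mixture $\uS$ and a set $U\subseteq\Verts$. Putting $p$ on all the edges
that meet $U$ gives another mixture, so \eqref{extend} implies
\[
(n/2)^{|U|}p^{d(U)}\hom_U(\uS)\le M .
\]
Each edge has an avoiding family $\cU$ whose members satisfy
$d(U)\le\tD(H)|U|$. For these $U$ we have
$n^{|U|}p^{d(U)}\ge(np^{\tD(H)})^{|U|}\ge\eps^{-2}\log n$, and so
$\hom_U(\uS)\le2^r\eps^2M/\log n$. As $|\cU|\le2^r$, Lemma~\ref{lem:swap} shows
that replacing one $A$ by $Q$ in a mixture changes its count by at most
$(1+4^rC_r)\eps M$.

Let $\uS^\circ$ be obtained from the mixture $\uS$ by replacing every $A$ by $Q$.
With $C=2\edges(H)(1+4^rC_r)$, we have shown that
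\begin{equation}\label{mix}
|\hom(\uS)-\hom(\uS^\circ)|\le\tfrac12C\eps M\le\tfrac12M .
\end{equation}
Only $Q$ and $p$ occur in $\uS^\circ$, and one of them dominates the other. Hence
\[
\hom(\uS^\circ)\le\max\{\hom(H,p),\hom(H,Q)\}\le M_0,
\]
where $M_0=n^{\verts(H)}p^{\edges(H)}\max\{1,t_p(H,Q)\}$. Applying \eqref{mix} to
a mixture that attains $M$ gives $M\le2M_0$. Applying it to the mixture with $A$
on every edge then gives $|\hom(H,A)-\hom(H,Q)|\le C\eps M_0$, as required.
\end{proof}

\section{Proofs of Theorem~\ref{thm:disc} (discrepancy lemma) and
Lemma~\ref{lem:entropy}}\label{sec:disc}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Fix $T\subseteq[n]^r$, and let $c_j\in[0,1]$ be the proportion of the $r!$
orderings of $I_j$ that lie in $T$. Then $S(T)=r!\sum_jc_jS(I_j)$ for all
$S\in\cQ_{n,r}$. Let $|\lambda|\le1$. Since $\exp(x)\le1+x+x^2$ for $|x|\le1$,
the conditional expectation of $\exp(\lambda c_j\bA(I_j))$ given the earlier
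entries is
\[
1+\bQ(I_j)\big(\exp(\lambda c_j)-1\big)
\le\exp\big((\lambda+\lambda^2)c_j\bQ(I_j)\big).
\]
As $\bQ(I_j)$ is a function of the earlier entries, successive conditioning
gives
\[
\E_\nu\exp\Big(\frac{\lambda(\bA(T)-\bQ(T))-\lambda^2\bQ(T)}{r!}\Big)\le1 .
\]
By Markov's inequality with $\lambda=\pm\eps$, for every $s>0$,
\[
\nu\big(|\bA(T)-\bQ(T)|>\eps\bQ(T)+r!\,s/\eps\big)\le2\exp(-s).
\]
Taking $s=3r\ell\log n$, we see that a given test of size $\ell\ge1$ violates
\eqref{matched} with probability at most $2n^{-3r\ell}$.

If some $B_f$ is empty, then $T(B)=\emptyset$ and \eqref{matched} is trivial. Any
other test is determined by the nonempty set $\bigcup_fB_f$ of partial maps from
$[r]$ to $[n]$. There are $(n+1)^r\le n^{2r}$ partial maps, and hence at most
$n^{2r\ell}$ such tests of size $\ell$. The probability that any test violates
\eqref{matched} is thus at most $2\sum_{\ell\ge1}n^{-r\ell}\le3n^{-r}$.
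\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
(a) With $\nu$-probability one,
\[
\frac1{\mu_p(\cE)}=\frac{\nu(\bA)}{\mu_p(\bA)}
=\prod_{j=1}^N\Big(\frac{\bQ(I_j)}p\Big)^{\bA(I_j)}
\Big(\frac{1-\bQ(I_j)}{1-p}\Big)^{1-\bA(I_j)}.
\]
Take logarithms and then expectations, conditioning the $j$th term on the first
$j-1$ entries. This gives the identity. Next, given the first $j-1$ entries, let
$a_i$ be the conditional $\mu_p$-probability of $\cE$ when the $j$th entry equals
$i$. By Bayes' rule, $\bQ(I_j)=pa_1/(pa_1+(1-p)a_0)$. Since $\mu_p$ is a product
measure, $a_1\ge a_0$ if $\cE$ is increasing and $a_1\le a_0$ if it is
decreasing.

(b) Put $a=\mu_Q(\cE)$ and $b=\mu_p(\cE)$. Jensen's inequality on $\cE$ and on
its complement gives
\[
\eye_p(Q)\ge a\log\frac ab+(1-a)\log\frac{1-a}{1-b}\ge a\log\frac1b-o(1),
\]
because $a\to1$. As $\log(1/b)$ is bounded away from zero, the right side is
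$(1-o(1))\log(1/b)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:wide} -- the upper tail}\label{sec:UT}

Let $\cE$ be the joint upper tail event, which is increasing. Take $\eta$ from
Corollary~\ref{cor:compare} and put $\xi=2\eta(1+\max_k\delta_k)=o(1)$.

\subsection{Upper bound for the upper tail probability}

If $\cE$ is empty there is nothing to prove. Otherwise let
$\nu=\mu_p(\,\cdot\mid\cE)$. Then $\bQ\ge p$ by Lemma~\ref{lem:entropy}(a), so
Corollary~\ref{cor:compare} applies. Since $t_p(H_k,\bA)\ge1+\delta_k$, on the
event \eqref{compare} we have $t_p(H_k,\bQ)\ge1+\delta_k-\xi$ for all $k$.
Indeed, either $t_p(H_k,\bQ)\ge1+\delta_k$, or the error in \eqref{compare} is at
most $\eta(1+\delta_k)$. As $\eye_p\ge0$, Lemma~\ref{lem:entropy}(a) gives
\[
\UT_{n,p}(\uH,\udelta)=\E_\nu\eye_p(\bQ)\ge(1-3n^{-r})\,\Phi_{n,p}(\uH,\udelta-\xi),
\]
which is \eqref{UT.LB}. \qed

\subsection{Lower bound for the upper tail probability}\label{sec:UTUB}

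We may restrict to those $n$ for which $\Phi_{n,p}(\uH,\udelta+\xi)$ is finite.
Let $Q$ attain this infimum. Raising to $p$ the entries that lie below $p$ keeps
$Q$ feasible and does not increase $\eye_p(Q)$, so we may assume $Q\ge p$.
Corollary~\ref{cor:compare}, applied to $\mu_Q$ and to $\mu_p$, shows that
\begin{equation}\label{twofacts}
\begin{gathered}
\mu_Q\big\{A:t_p(H_k,A)\ge(1-\eta)\,t_p(H_k,Q)\text{ for all }k\big\}\to1,\\
\limsup\mu_p(\cE)<1 .
\end{gathered}
\end{equation}
For the second line we used $t_p(H_1,p)\le1$. Once $\eta\le\frac12$ we have
$(1-\eta)(1+\delta_k+\xi)\ge1+\delta_k$, and so $\mu_Q(\cE)\to1$. Now
Lemma~\ref{lem:entropy}(b) gives
$\UT_{n,p}(\uH,\udelta)\le(1+o(1))\Phi_{n,p}(\uH,\udelta+\xi)$, which is
\eqref{UT.UB}. \qed

\section{Proof of Theorem~\ref{thm:wide} -- the lower tail}\label{sec:LT}

Let $\cE$ be the joint lower tail event, which is decreasing and contains the
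empty $r$-graph. Take $\eta$ from Corollary~\ref{cor:compare}, with $n$ so large
that $\eta<1-\max_k\delta_k$. When $\bQ\le p$ we have $t_p(H_k,\bQ)\le1$, so the
error in \eqref{compare} is simply $\eta$.

\subsection{Upper bound for the lower tail probability}

Under $\nu=\mu_p(\,\cdot\mid\cE)$ we have $\bQ\le p$, by
Lemma~\ref{lem:entropy}(a). On the event \eqref{compare},
$t_p(H_k,\bQ)\le1-\delta_k+\eta$ for all $k$. Hence
\[
\LT_{n,p}(\uH,\udelta)=\E_\nu\eye_p(\bQ)\ge(1-3n^{-r})\,\Psi_{n,p}(\uH,\udelta-\eta).
\]

\subsection{Lower bound for the lower tail probability}

Let $Q$ attain $\Psi_{n,p}(\uH,\udelta+\eta)$. Lowering to $p$ the entries that
lie above $p$, we may assume $Q\le p$. Corollary~\ref{cor:compare} for $\mu_Q$
gives $\mu_Q(\cE)\to1$. For $\mu_p$ it gives $\mu_p(\cE)\to0$, since
$t_p(H_1,p)\to1$. By Lemma~\ref{lem:entropy}(b),
\[
\LT_{n,p}(\uH,\udelta)\le(1+o(1))\,\Psi_{n,p}(\uH,\udelta+\eta).
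\]

It remains to write the two bounds as the equality \eqref{LT}. For fixed $n$ and
$p$, the function $s\mapsto\Psi_{n,p}(\uH,\udelta+s)$ is continuous on
$[-\eta,\eta]$. It is lower semicontinuous by compactness. It is upper
semicontinuous because, if $Q$ is feasible and $0<\theta<1$, then $\theta Q$ is
strictly feasible, and $\eye_p(\theta Q)\to\eye_p(Q)$ as $\theta\to1$. For a
suitable $\gamma=o(1)$, our bounds say that $\LT_{n,p}(\uH,\udelta)$ lies between
the values of $(1+u\gamma)\Psi_{n,p}(\uH,\udelta+u\eta)$ at $u=-1$ and $u=1$. The
intermediate value theorem gives \eqref{LT}. \qed

\section{Proof of Theorem~\ref{thm:tails} -- concentration under the tilted law}
\label{sec:tilt}

Only \eqref{UT.UB} for $np^{\Delta_{\max}}\gg1$ remains. The argument of
\S\ref{sec:UTUB} used the hypothesis \eqref{range} only to obtain
\eqref{twofacts}, for which two moments suffice. We write $\E_Q$ and $\Var_Q$ for
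expectation and variance under $\mu_Q$.

\begin{prop}\label{prop:moments}
Let $H$ be an $r$-graph, and suppose that $n\ge2\verts(H)$ and
$w:=np^{\Delta(H)}\ge1$. Let $X=\hom(H,\bA)$. For every $Q\ge p$,
\[
\E_QX\ge\hom(H,Q)\qquad\text{and}\qquad\Var_QX\lesssim_H(\E_QX)^2/w .
\]
Moreover, $\E_p\,t_p(H,\bA)\le(1+\verts(H)/w)^{\verts(H)}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
We saw in the introduction that \eqref{UT.LB} and \eqref{LT} follow from
Theorem~\ref{thm:wide}. Suppose $np^{\Delta_{\max}}\gg1$, and run the argument of
\S\ref{sec:UTUB} with $\eta=(np^{\Delta_{\max}})^{-1/3}$ and
$\xi=2\eta(1+\max_k\delta_k)$. By Proposition~\ref{prop:moments} and Chebyshev's
inequality, the event in the first line of \eqref{twofacts} fails with
probability $O(\eta)$. By the same proposition and Markov's inequality,
$\mu_p(\cE)\le(1+o(1))/(1+\delta_1)$. Thus \eqref{twofacts} holds, and
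\eqref{UT.UB} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Write $H=(\Verts,\Edges)$ and $v=\verts(H)$. For a proper map $\chi$ on
$\Verts\setminus U$, put $X_\chi=\prod_{e:\,e\cap U=\emptyset}\bA(\chi(e))$. Thus
$X=\sum_\phi X_\phi$, summed over the proper maps on $\Verts$. The mean
$\E_QX_\chi$ is the product of $Q(I)$ over the \emph{distinct} sets $I=\chi(e)$
with $e\cap U=\emptyset$. In particular $\E_QX\ge\hom(H,Q)$. Passing from $\chi$
to a proper extension adds at most $d(U)\le\Delta(H)|U|$ factors to this product,
each at least $p$. So by \eqref{extend},
\begin{equation}\label{submean}
\sum_{\substack{\chi:\Verts\setminus U\to[n]\\ \text{proper}}}\E_QX_\chi
\le(2/w)^{|U|}\,\E_QX .
\end{equation}

Given proper maps $\phi,\phi'$ on $\Verts$, let
$U=\{u:\phi'(u)\in\phi(\Verts)\}$, and let $\chi$ be the restriction of $\phi'$
to $\Verts\setminus U$. The images of $\chi$ and $\phi$ are disjoint, so $X_\chi$
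and $X_\phi$ are independent. If $U=\emptyset$, then $\Cov(X_\phi,X_{\phi'})=0$.
Otherwise we use $X_{\phi'}\le X_\chi$ to get
$\Cov(X_\phi,X_{\phi'})\le\E_QX_\phi\cdot\E_QX_\chi$. Each triple $(\phi,U,\chi)$
arises from at most $v^{|U|}$ maps $\phi'$. Hence, by \eqref{submean},
\[
\Var_QX\le(\E_QX)^2\sum_{U\ne\emptyset}(2v/w)^{|U|}\lesssim_H(\E_QX)^2/w .
\]

Finally, for each proper $\phi$ on $\Verts$, choose $U$ so that
$\Verts\setminus U$ contains exactly one vertex from each nonempty fiber of
$\phi$. The edges disjoint from $U$ have distinct images, so
$\E_pX_\phi\le p^{\edges(H)-\Delta(H)|U|}$. A given $U$ arises from at most
$n^{v-|U|}v^{|U|}$ maps. Therefore
$\E_p\,t_p(H,\bA)\le\sum_{U\subseteq\Verts}(v/w)^{|U|}=(1+v/w)^v$.
\end{proof}

\end{document}
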